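\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}
\newcommand{\M}{\mathcal M}
\newcommand{\calo}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[2]{\smallskip\noindent\textit{Step #1:} #2.}

\begin{document}

\title[Optimal regularity for arbitrary nonlinearities]{Optimal regularity in time and space for the filtration equation with arbitrary nonlinearity}
\author{Claude}
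\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions to $\partial_tu-\Delta\phi(u)=S$ with integrable data are shown to have time regularity of every order below one, for every continuous nondecreasing $\phi$ and with constants independent of $\phi$. No homogeneity, smoothness or non-degeneracy is assumed. The estimate holds in weak $L^1$, and locally in $L^1$ as soon as $u$ is slightly more than integrable. For H\"older continuous $\phi$, spatial regularity of $\phi(u)$ of every order below two follows. The time estimate persists in heterogeneous media, with no dependence on the regularity of the coefficients. These orders are those of the heat equation and are optimal. The proof replaces velocity averaging by rearrangement in the time variable.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This work concerns the regularity of solutions to filtration equations
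\begin{equation}\label{FE}
\left\{\begin{aligned}
\partial_tu-\Delta\phi(u)&=S &&\text{in }(0,T)\times\R^d,\\
u(0)&=u_0&&\text{in }\R^d,
\end{aligned}\right.
\end{equation}
where $\phi:\R\to\R$ is continuous and nondecreasing with $\phi(0)=0$, $u_0\in L^1(\R^d)$ and $S\in L^1((0,T)\times\R^d)$. This class contains the porous medium and fast diffusion equations and Stefan problems with any number of phases. The function $\phi$ may be constant on intervals, and it may be as irregular as the Cantor function.

For $\phi(u)=|u|^{m-1}u$ with $m>1$, the optimal Sobolev regularity was found by Gess, Sauer and Tadmor \cite{GST}. One feature of their result is that the order of time differentiability in $L^1$ does not depend on $m$: it is any number below one, as for the heat equation. Their proof, however, uses the form of the nonlinearity in an essential way, and so do the classical estimates on $\partial_tu$ due to B\'enilan, Crandall and Pierre. How much structure of $\phi$ is needed for a regularizing effect in time is a question that goes back to \cite{BC81,CP82a,CP82b}. We show that, in the scale of fractional Sobolev spaces, none is needed.

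We write $\delta_hu(t,x):=u(t+h,x)-u(t,x)$ and
\[
\Lambda:=\|u_0\|_{L^1_x}+\|S\|_{L^1_{t,x}}.
\]
The first main result gives the optimal time regularity.

\begin{thm}\label{thm:time}
Let $\phi$ be continuous and nondecreasing with $\phi(0)=0$, let $u_0$ and $S$ be integrable, and let $u$ be the mild solution to \eqref{FE}.
\begin{enumerate}
\item For all $s\in(0,1)$ and $h\in(0,T)$ we have
\begin{equation}\label{weak}
\|\delta_hu\|_{L^{1,\infty}((0,T-h)\times\R^d)}\le C(d,s)\,\Lambda\,T^{1-s}h^s.
\end{equation}
\item Let $\calo\subset\subset\R^d$ and suppose $u\in L^p((0,T)\times\calo)$ for some $p\in(1,\infty)$. Then for all $\sigma_t\in(0,1)$ we have $u\in W^{\sigma_t,1}(0,T;L^1(\calo))$ and
\[
\|u\|_{W^{\sigma_t,1}(0,T;L^1(\calo))}\lesssim\Lambda+\|u\|_{L^p((0,T)\times\calo)}^p+1.
\]
\item Suppose $u\in L^p((0,T)\times\R^d)$ for some $p\in(1,\infty]$. Let $q\in(1,p)$ and define
\[
\kappa_t:=\frac{p-q}{q}\,\frac1{p-1},\qquad\text{with }\kappa_t:=\frac1q\text{ if }p=\infty.
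\]
Then for all $\sigma_t\in(0,\kappa_t)$ we have $u\in W^{\sigma_t,q}(0,T;L^q(\R^d))$ and
\[
\|u\|_{W^{\sigma_t,q}(0,T;L^q(\R^d))}\lesssim\Lambda+\|u\|_{L^p_{t,x}}.
\]
\end{enumerate}
None of the constants depends on $\phi$.
\end{thm}

The assumption $u\in L^p$ holds for every $\phi$ if $u_0$ and $S$ belong to $L^p$. For the porous medium equation with $L^1$ data it holds with $p=m$, and then $\kappa_t$ is the exponent of \cite[Theorem 1.1]{GST}. Without forcing, the estimate holds at each positive time.

\begin{cor}\label{cor:unforced}
Let $S=0$, let $\phi$ be locally Lipschitz, and let $u_0$ be bounded with compact support. Then $u\in C^s([t_0,T];L^1(\R^d))$ for all $s\in(0,1)$ and $t_0\in(0,T)$.
\end{cor}

No spatial regularity of $u$ can hold in this generality, since $u$ need not move at all where $\phi$ is flat. The second main result shows that $\phi(u)$ nevertheless has the regularity of the linear theory.

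\begin{thm}\label{thm:space}
In the setting of Theorem \ref{thm:time}, assume that for some $\alpha\in(0,1]$ and $N\ge0$
\[
|\phi(z)-\phi(z')|\lesssim|z-z'|^\alpha(1+|z|+|z'|)^N\qquad\text{for all }z,z'\in\R.
\]
Suppose that $u,\phi(u)\in L^p_{loc}([0,T]\times\R^d)$ for some $p>1$ and that \eqref{FE} holds in the sense of distributions. Let $\calo\subset\subset\R^d$.
\begin{enumerate}
\item For all $\sigma_x\in[0,2)$ we have $\phi(u)\in L^1(0,T;W^{\sigma_x,1}(\calo))$.
\item If $\phi$ is Lipschitz on the range of $u$, then $\phi(u)\in W^{\sigma_t,1}(0,T;W^{\sigma_x,1}(\calo))$ for all $\sigma_t,\sigma_x\ge0$ with $\sigma_t+\frac{\sigma_x}2<1$.
\item If $|\phi(z)-\phi(z')|\gtrsim|z-z'|^m$ for some $m\ge2$ and all $z,z'\in\R$, then $u\in L^1(0,T;W^{\sigma_x,1}(\calo))$ for all $\sigma_x\in[0,\frac2m)$.
\end{enumerate}
\end{thm}

The assumptions on $u$ are satisfied whenever the data are bounded and integrable. Part (3) yields the order $\frac2m$ of \cite{Ges,GST} from H\"older continuity of $\phi^{-1}$ alone, although with integrability exponent $1$ in place of $m$.

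The time estimate does not use translation invariance in space. It therefore applies to heterogeneous media, in which both the conductivity and the constitutive law depend on the position.

\begin{thm}\label{thm:rough}
Let $a:\R^d\to\R^{d\times d}$ be smooth and symmetric with $\nu^{-1}\le a\le\nu$. Let $b:\overline B_2\times[-1,1]\to[-1,1]$ be Lipschitz and strictly increasing in the second variable. Suppose that $\theta\in C^2([0,T]\times\overline B_2)$ with $|\theta|\le1$ solves
\[
\partial_tu-\dv(a(x)\nabla\theta)=S,\qquad u=b(x,\theta).
\]
Then for all $s\in(0,1)$ and $h\in(0,T)$
\[
\|\delta_hu\|_{L^1((0,T-h)\times B_1)}\le C(d,\nu,s,T)\big(1+\|S\|_{L^1((0,T)\times B_2)}\big)h^s.
\]
\end{thm}

The regularity of $a$, $b$ and $\theta$ enters only qualitatively. Hence the estimate holds for all $L^1$ limits of such solutions with sources bounded in $L^1$. This covers solutions constructed by regularization when $a$ is only measurable and $b(x,\cdot)$ is a bounded monotone graph depending measurably on $x$, with jumps and flat parts allowed.

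The orders in these results are optimal, see Section \ref{sec:opt}. Two questions are not decided here: whether the endpoint $s=1$ holds for $S=0$, and whether weak $L^1$ can be replaced by $L^1$ in \eqref{weak} for general $L^1$ data.

The method can be described as follows. The kinetic formulation compares $u$ with constants, and each comparison produces an error of the size of the data. We compare $u$ with functions built from $u$ itself. On a time window of length $H$ and for each $x$, we rearrange the values of $\theta=\phi(u)$ in decreasing order. The resulting quantiles are functions of $x$ alone, and their Laplacians are controlled by the increment of $u$ across the whole window, up to an error that is small on average over windows. Two neighbouring quantiles bound a band in which $\theta$ spends little time. An energy estimate in this band shows that $\theta$ cannot cross it much more often than the increment across the window requires. Thus difference quotients at scale $h$ are controlled by those at scale $H\gg h$, with a logarithmic loss, and this suffices for every order below one. The main difficulty is that the width of a band may range over arbitrarily many orders of magnitude as $x$ varies. It is resolved by a cut-off lemma, Lemma \ref{lem:cutoff}.

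\textbf{Comments on the literature:} For the porous medium equation without forcing, the bound $\|\partial_tu(t)\|_{L^1}\lesssim t^{-1}\|u_0\|_{L^1}$ is due to Aronson and B\'enilan \cite{AB} and to B\'enilan and Crandall \cite{BC81}; see Hauer \cite{Hau} for perturbed homogeneous operators. Crandall and Pierre \cite{CP82a,CP82b} replaced homogeneity by global conditions on quantities such as $\phi\phi''/(\phi')^2$.

Regularity in fractional Sobolev spaces was studied by Ebmeyer \cite{Ebm} and, through velocity averaging, by Tadmor and Tao \cite{TT}. The optimal spatial order is due to Gess \cite{Ges}, and the optimal space-time result with $L^1$ forcing to Gess, Sauer and Tadmor \cite{GST}, which is the work closest to ours. Their approach has been extended to stochastic equations \cite{BGW}, to nonlocal operators \cite{GS} and to singular-degenerate biofilm models \cite{LS}. In all of these works the diffusivity $\phi'$ degenerates like a power, and one differentiates the kinetic symbol, and hence $\phi'$, in the velocity variable. We know of no earlier estimate of order close to one for arbitrary $\phi$, or of one that is independent of the regularity of the medium.

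Several ingredients of the proof have well-known antecedents. Testing the time-integrated equation with an increment of $\theta$ is the device of Alt and Luckhaus \cite{AL}. That integrals of a partial rearrangement are subsolutions in the remaining variables is the principle behind the star function of Baernstein \cite{Bae}. The cut-off lemma combines the logarithmic test function of Moser \cite{Mos} with a maximal function truncation in the spirit of Acerbi and Fusco \cite{AF}. Difference quotients over short time intervals are controlled by those over longer ones, by different means, in the recent work of Kim and Kim \cite{KK} on the parabolic $p$-Laplace equation.

\textbf{Structure of this work:} Section \ref{sec:prelim} fixes notation and recalls Kato's inequality. Optimality is discussed in Section \ref{sec:opt}. Section \ref{sec:rearr} contains the central estimate, Proposition \ref{prop:main}, from which the main results are derived in Section \ref{sec:appl}. Mild solutions are recalled in Appendix \ref{app:mild}, and the cut-off lemma is proved in Appendix \ref{app:cutoff}.

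\section{Preliminaries, Notation and Function Spaces}\label{sec:prelim}

We write $f\lesssim g$ if $f\le Cg$. In Section \ref{sec:rearr} and Appendix \ref{app:cutoff}, such constants depend only on $d$ and $\nu$ unless indicated otherwise. The total variation of a measure $\mu$ is denoted by $\|\mu\|$, and $\|f\|_{L^{1,\infty}}:=\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|$.

The spaces $W^{\sigma,q}$ are the Sobolev--Slobodecki\u{\i} spaces, and we use their description by differences. If $f\in L^q(0,T;X)$ and $\|\delta_hf\|_{L^q(0,T-h;X)}\lesssim h^s$, then $f\in W^{\sigma,q}(0,T;X)$ for $\sigma<s$. For spatial orders below two, the second differences $\delta_y^2f:=f(\cdot+y)-2f+f(\cdot-y)$ play the same role.

Let $a$ be smooth and symmetric with $\nu^{-1}\le a\le\nu$, and set $\A:=\dv(a\nabla\,\cdot\,)$. We denote by $\X$ the space of compactly supported Lipschitz functions $f$ on $\R^d$ for which $\A f$ is a finite measure. For $f\in\X$ and Lipschitz $\varphi$ we have $\int\varphi\dd(\A f)=-\int a\nabla f\cdot\nabla\varphi$. In particular $\A f(\R^d)=0$, and the usual product and chain rules hold.

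\begin{lem}[Kato's inequality]\label{lem:kato}
Let $f\in\X$ and let $\xi$ be a Borel function with $1_{\{f>0\}}\le\xi\le1_{\{f\ge0\}}$. Then $f_+\in\X$ and $\A f_+\ge\xi\,\A f$.
\end{lem}

\begin{proof}
For smooth convex $\Phi$ we have $\A\Phi(f)\ge\Phi'(f)\A f$. Approximate the positive part by such functions, with $\Phi'$ converging boundedly either to $1_{(0,\infty)}$ or to $1_{[0,\infty)}$. This gives the claim for the two extreme choices of $\xi$. On $\{f=0\}$ we thus have $\A f_+\ge(\A f)_+$, and the general case follows.
\end{proof}

\begin{defn}\label{def:adm}
A pair $(u,\theta)$ of nonnegative, compactly supported Lipschitz functions on $\R\times\R^d$ is \emph{admissible} if $\nabla_x\theta$ and $D_x^2\theta$ are continuous and
\[
\sgn\big(u(t,x)-u(t',x)\big)=\sgn\big(\theta(t,x)-\theta(t',x)\big)\qquad\text{for all }t,t',x.
\]
Its \emph{source} is $S:=\partial_tu-\A\theta$.
\end{defn}

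For an admissible pair and $k\ge0$, let $b(x,k):=\max\{u(t,x):t\in\R,\ \theta(t,x)\le k\}$. This is a Borel function. On the range of $\theta(\cdot,x)$ it is continuous and strictly increasing in $k$, and $u=b(x,\theta)$. We often omit the argument $x$. Note that $\{u>0\}=\{\theta>0\}$.

\section{Optimality of Estimates}\label{sec:opt}

\begin{lem}\label{lem:opt}
\begin{enumerate}
\item The endpoints $\sigma_t=1$ in Theorem \ref{thm:time}\,(2) and $\sigma_x=2$ in Theorem \ref{thm:space}\,(1) fail for $\phi(u)=u$.
\item For bounded solutions, the exponent $\frac1q$ in Theorem \ref{thm:time}\,(3) cannot be replaced by a larger one that is valid for all $\phi$.
\item For $\phi(u)=|u|^{m-1}u$ and $\sigma_x>\frac2m$, the norm in Theorem \ref{thm:space}\,(3) is not bounded on sets of uniformly bounded data with fixed compact support.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S=0$, so that $u\in L^p_{t,x}$ for $p<1+\frac2d$. If $\partial_tu=\Delta u$ belonged to $L^1((0,T)\times B_1)$ for all $u_0\in L^1$, its norm would be bounded by $C\|u_0\|_{L^1}$, by the closed graph theorem. Letting $u_0$ tend to a Dirac mass, we would obtain the same integrability for the heat kernel $G$. But $\|\partial_tG(t)\|_{L^1(B_1)}$ is comparable to $t^{-1}$ for small $t$.

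(2) Consider a Barenblatt solution of the porous medium equation, started at a positive time. For $x$ in an annulus it vanishes up to a time $t(x)\in(0,T)$ and then grows like $(t-t(x))^{1/(m-1)}$. Hence $\|\delta_hu\|_{L^q}\gtrsim h^{\frac1q+\frac1{m-1}}$, and $m$ is arbitrary.

(3) Let $\chi\in C_c^\infty(\R^d)$ be equal to one on $\calo$, and let $u$ be the stationary function with $\phi(u)=\eps^2\chi(x)\sin(x_1/\eps)$. Then $u$ and $S=-\Delta\phi(u)$ are bounded uniformly in $\eps\in(0,1)$, while $\|u\|_{W^{\sigma_x,1}(\calo)}\gtrsim\eps^{\frac2m-\sigma_x}$ for small $\eps$.
\end{proof}

\section{Rearrangement Approach}\label{sec:rearr}

This section is devoted to the following interpolation inequality, in which the relation between $u$ and $\theta$ does not appear.

\begin{prop}\label{prop:main}
Let $(u,\theta)$ be admissible with source $S$, and let $s\in(0,1)$. Then for all $h>0$
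\[
\|\delta_hu\|_{L^1(\R^{1+d})}\le C(d,\nu,s)\,h^s\,\big(\|u\|_{L^\infty}\,|\{u>0\}|\big)^{1-s}\,\|S\|_{L^1(\R^{1+d})}^s.
\]
\end{prop}

Fix an admissible pair and a time window $J=(t_0,t_0+H)$. For each $x$, let $\theta^*(\tau,x)$ and $u^*(\tau,x)$, $\tau\in(0,H)$, be the decreasing rearrangements of $\theta(\cdot,x)$ and $u(\cdot,x)$ on $J$. Then $u^*=b(\theta^*)$. We define
\[
\Sigma_\tau(x):=\int_0^\tau\theta^*(\tau',x)\dd\tau'
\]
and
\[
D(x,k):=\big(u(t_0+H,x)-b(x,k)\big)_+-\big(u(t_0,x)-b(x,k)\big)_+,\qquad D_\tau(x):=D(x,\theta^*(\tau,x)).
\]
The function $k\mapsto D(x,k)$ is monotone, and its total variation is at most $|\delta_Hu(t_0,x)|$. If $k$ lies in the range of $\theta(\cdot,x)$ and $1_{\{\theta>k\}}\le\xi\le1_{\{\theta\ge k\}}$, then
\begin{equation}\label{xiD}
\xi\,\partial_tu=\partial_t(u-b(k))_+\quad\text{for a.e. }t,\qquad\text{so that}\qquad\int_J\xi\,\partial_tu\dd t=D(x,k),
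\end{equation}
because $\partial_tu=0$ almost everywhere on level sets of $u(\cdot,x)$. Finally, let
\[
E_\tau:=2\|S\|_{L^1(J\times\R^d)}-\int_{\R^d}D_\tau\dd x.
\]
All of these quantities depend on $t_0$.

\begin{lem}\label{lem:rearr}
For $\tau\in(0,H)$ we have $\Sigma_\tau\in\X$,
\[
\|\A\Sigma_\tau-D_\tau\|\le E_\tau\qquad\text{and}\qquad\int_\R E_\tau\dd t_0=2H\|S\|_{L^1(\R^{1+d})}.
\]
\end{lem}

\begin{proof}
We have
\[
\Sigma_\tau(x)=\max\Big\{\int_J\xi(t)\theta(t,x)\dd t\ :\ 0\le\xi\le1,\ \int_J\xi\dd t=\tau\Big\}.
\]
As a supremum of functions bounded in $C^2$, the compactly supported function $\Sigma_\tau$ is Lipschitz and semiconvex. Thus $\A\Sigma_\tau$ is a finite measure with nonnegative singular part, and its density is computed from the pointwise second derivatives, which exist almost everywhere.

Let $x$ be a point where they exist, and let $\xi$ be a maximizer at $x$. Then $1_{\{\theta>\theta^*(\tau)\}}\le\xi\le1_{\{\theta\ge\theta^*(\tau)\}}$ for almost every $t$, and $y\mapsto\int_J\xi(t)\theta(t,y)\dd t$ touches $\Sigma_\tau$ from below at $x$. By \eqref{xiD},
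\[
\A\Sigma_\tau(x)\ge\int_J\xi\,\A\theta\dd t\ge D_\tau(x)-\int_J|S(t,x)|\dd t.
\]
Hence the negative part of the measure $\A\Sigma_\tau-D_\tau$ has mass at most $\|S\|_{L^1(J\times\R^d)}$. The total mass of this measure is $-\int D_\tau\dd x$, and the first claim follows.

For the second claim, fix $x$ and consider
\[
U(t_0):=\int_0^\tau u^*(\tau',x)\dd\tau'=\min_{c\in\R}\Big(\tau c+\int_{t_0}^{t_0+H}(u(t,x)-c)_+\dd t\Big).
\]
This function is Lipschitz with compact support, and the minimum is attained at $c=u^*(\tau,x)$. At a point of differentiability, $U$ is touched from above by the expression in brackets with $c$ frozen, so that $U'(t_0)=D_\tau(x)$. Therefore $\int_\R D_\tau(x)\dd t_0=0$.
\end{proof}

We next estimate the part of $u$ that lies between two neighbouring quantiles. Let $0<\tau_-<\tau<\tau_+<H$ be such that the ratio of $\tau-\tau_-$ and $\tau_+-\tau$ lies in $[\frac12,2]$. Set $\ell:=\tau_+-\tau_-$ and
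\[
k_1:=\frac{\Sigma_\tau-\Sigma_{\tau_-}}{\tau-\tau_-},\qquad k_0:=\frac{\Sigma_{\tau_+}-\Sigma_\tau}{\tau_+-\tau},\qquad w:=(u-b(k_0))_+-(u-b(k_1))_+.
\]
The functions $k_0,k_1\in\X$ do not depend on $t$, and $\theta^*(\tau_+)\le k_0\le k_1\le\theta^*(\tau_-)$. The errors are collected in
\[
\mm:=\int_{\R^d}|D_{\tau_+}-D_{\tau_-}|\dd x+E_{\tau_-}+E_\tau+E_{\tau_+}+\|S\|_{L^1(J\times\R^d)}.
\]

\begin{lem}\label{lem:band}
Suppose $u\le1$. Then for $h\in(0,H)$ and $\eps\in(0,\frac12]$
\begin{align*}
\int_{t_0}^{t_0+H-h}\!\int_{\R^d}|\delta_hw|\dd x\dd t&\le Ch\sqrt{\log(1/\eps)}\;\mm+2\ell\int_{\R^d}\big(u^*(\tau_-)-u^*(\tau_+)\big)\dd x\\
&\quad+\frac{\eps H}{\tau_-}\,\big|\{u>0\}\cap(J\times\R^d)\big|.
\end{align*}
\end{lem}

\begin{proof}
For $c\in[0,1]$ let $k_c:=(1-c)k_0+ck_1$. We set $\psi:=k_1-k_0$ and $\Omega:=\{\psi>0\}$, and on $J\times\Omega$ we define
\[
r:=\frac{(\theta-k_0)_+-(\theta-k_1)_+}{\psi}\in[0,1].
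\]
The open band is $O:=\{(t,x)\in J\times\R^d:k_0<\theta<k_1\}$, and $\nabla r=0$ almost everywhere outside $O$.

\step{1}{The levels $k_c$} Lemma \ref{lem:rearr} and the monotonicity of $D$ give
\begin{equation}\label{edges}
\ell\,\|\A k_c\|\le3\mm,\qquad\ell\,\|\A\psi\|\le6\mm.
\end{equation}
For every $x$ we have $|\{t\in J:\theta>k_c\}|\le\tau_+$ and $|\{t\in J:\theta\ge k_c\}|\ge\tau_-$. Let
\[
\xi_c:=1_{\{\theta>k_c\}}+\alpha_c(x)1_{\{\theta=k_c\}},
\]
where $\alpha_c(x)\in[0,1]$ is the least number for which $\int_J\xi_c\dd t\ge\tau_-$. This is a Borel function, and
\begin{equation}\label{xi}
\tau_-\le\int_J\xi_c(t,x)\dd t\le\tau_+\qquad\text{for all }x.
\end{equation}
On $J\times\Omega$ we have $\xi_1\le r\le\xi_0$ and $1_O\le\xi_0-\xi_1$. Consequently,
\begin{equation}\label{occup}
\int_J1_O\dd t\le\int_J(\xi_0-\xi_1)\dd t\le\ell\qquad\text{for all }x\in\Omega.
\end{equation}

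\step{2}{The Kato measures} By Lemma \ref{lem:kato}, for each $t\in J$
\[
\mu_c(t):=\A(\theta-k_c)_+-\xi_c\,\A(\theta-k_c)
\]
is a nonnegative measure on $\R^d$. Since $\A(\theta-k_c)_+$ and $\A k_c$ have total mass zero, \eqref{xiD} yields
\[
\int_J\|\mu_c(t)\|\dd t=-\int D(x,k_c)\dd x+\iint\xi_cS\dd x\dd t+\int\Big(\int_J\xi_c\dd t-\tau\Big)\dd(\A k_c).
\]
We have $|D(x,k_c)-D_\tau|\le|D_{\tau_+}-D_{\tau_-}|$ and $-\int D_\tau\dd x\le E_\tau$, so the first two terms together are at most $\mm$. By \eqref{edges} and \eqref{xi}, the last one is at most $3\mm$. Hence
\begin{equation}\label{mu}
\int_J\|\mu_c(t)\|\dd t\le4\mm.
\end{equation}

\step{3}{Energy in the band} Fix $t$ and work on the open set $\{x:(t,x)\in O\}$. There $\xi_c=1_{\{c<r\}}$ for $c\ne r$, and $\int_0^1(\theta-k_c)_+\dd c=\frac12\psi r^2$. The chain rule gives
\[
\A\big(\tfrac12\psi r^2\big)=r\,\A(\theta-k_0)-\tfrac12r^2\A\psi+\psi\,a\nabla r\cdot\nabla r.
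\]
The first two terms on the right add up to $\int_0^1\xi_c\,\A(\theta-k_c)\dd c$. Therefore $\int_0^1\mu_c(t)\dd c=\psi\,a\nabla r\cdot\nabla r$ on this set, and \eqref{mu} implies
\begin{equation}\label{energy}
\int_J\int_\Omega\psi|\nabla r|^2\dd x\dd t\lesssim\mm.
\end{equation}

\step{4}{The equation for $w$} By \eqref{xiD} we have $\partial_tw=(\xi_0-\xi_1)(\A\theta+S)$. For $i=0,1$ we insert $\xi_i\A\theta=\A(\theta-k_i)_+-\mu_i+\xi_i\A k_i$, and we use
\[
\A(\psi r)=\dv(\psi a\nabla r)+a\nabla\psi\cdot\nabla r+r\A\psi.
\]
In $\Omega$, for almost every $t\in J$, this gives
\begin{equation}\label{eqw}
\partial_tw=\dv(\psi a\nabla r)+a\nabla\psi\cdot\nabla r+e(t),
\end{equation}
where
\[
e:=(\xi_0-r)\A k_0+(r-\xi_1)\A k_1-\mu_0+\mu_1+(\xi_0-\xi_1)S.
\]
Both $\xi_0-r$ and $r-\xi_1$ lie between $0$ and $\xi_0-\xi_1$. Thus \eqref{edges}, \eqref{occup} and \eqref{mu} show that
\begin{equation}\label{err}
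\int_J|e(t)|(\Omega)\dd t\lesssim\mm.
\end{equation}

Let $\zeta$ be the cut-off function that Lemma \ref{lem:cutoff} associates with $\psi$ and $\eps$. By \eqref{edges},
\begin{equation}\label{fisher}
\ell\int_\Omega\Big(\psi|\nabla\zeta|^2+\zeta^2\frac{|\nabla\psi|^2}{\psi}\Big)\dd x\lesssim\log(1/\eps)\,\mm.
\end{equation}
Fix $t\in(t_0,t_0+H-h)$. The function $\zeta^2\delta_hr(t,\cdot)$ is Lipschitz, bounded by one, and compactly supported in $\Omega$. Testing \eqref{eqw} with it on the time interval $(t,t+h)$, we obtain
\begin{align*}
\int_\Omega\zeta^2\,\delta_hw(t)\,\delta_hr(t)\dd x\lesssim\int_t^{t+h}\Big(&\int_\Omega\psi|\nabla r(t')|\big(|\nabla r(t)|+|\nabla r(t+h)|\big)\dd x\\
&+\int_\Omega\big(\psi|\nabla\zeta|+\zeta|\nabla\psi|\big)|\nabla r(t')|\dd x+|e(t')|(\Omega)\Big)\dd t'.
\end{align*}
We integrate in $t$. By \eqref{energy} and \eqref{err}, the first and third terms contribute at most $Ch\mm$. The integrand of the second term vanishes outside $O$. By the Cauchy--Schwarz inequality, \eqref{occup}, \eqref{energy} and \eqref{fisher}, its contribution is at most $Ch\sqrt{\log(1/\eps)}\,\mm$. Altogether,
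\begin{equation}\label{cross}
\int_{t_0}^{t_0+H-h}\!\int_\Omega\zeta^2\,\delta_hw\,\delta_hr\dd x\dd t\lesssim h\sqrt{\log(1/\eps)}\;\mm.
\end{equation}

\step{5}{Conclusion} For fixed $x\in\Omega$, both $w$ and $r$ are nondecreasing functions of $\theta$, so $\delta_hw\,\delta_hr\ge0$. If neither $(t,x)$ nor $(t+h,x)$ belongs to $O$, then $\delta_hw\,\delta_hr=|\delta_hw|$. Since $0\le w\le u^*(\tau_-)-u^*(\tau_+)$, we have in all cases
\[
|\delta_hw|\le\delta_hw\,\delta_hr+\big(u^*(\tau_-)-u^*(\tau_+)\big)\big(1_O(t,x)+1_O(t+h,x)\big).
\]
On $\{\zeta=1\}$ we integrate this inequality and use \eqref{cross} and \eqref{occup}, which gives the first two terms of the claim. Outside $\Omega$ we have $w=0$. The set $\Omega\setminus\{\zeta=1\}$ contributes at most $\eps H|\Omega|$. Finally, $\theta^*(\tau_-)>0$ on $\Omega$, so that $\tau_-|\Omega|\le|\{u>0\}\cap(J\times\R^d)|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
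If $S=0$, then $\int u\dd x$ is constant in time and $u=0$. Otherwise we pass to the pair
\[
\big(\gamma\,u(\lambda t,\rho x),\ \gamma\lambda\rho^{-2}\theta(\lambda t,\rho x)\big)
\]
with coefficient $a(\rho x)$. The claimed inequality is invariant under this change, and we may choose $\gamma,\lambda,\rho>0$ so that
\[
\|u\|_{L^\infty}=|\{u>0\}|=\|S\|_{L^1}=1.
\]
In particular $\|u\|_{L^1}\le1$. Set $\omega(h):=\|\delta_hu\|_{L^1(\R^{1+d})}$ and $\bar\omega(h):=\sup_{0<h'\le h}\omega(h')$. We show that for $h\le\frac14$, $L:=\log(1/h)$ and $2\le K\le h^{-1}$
\begin{equation}\label{rec}
\omega(h)\le C_1\Big(\frac{\sqrt L}{K}\,\bar\omega(Kh)+KL^{3/2}h+\bar\omega(h^2)\Big).
\end{equation}

\step{1}{Decomposition} Let $H:=Kh\le1$. For even $n$ and $0\le j\le\frac n2$ define
\[
\tau_j:=\frac H2\Big(1+\frac1K\Big)^{j-\frac n2},\qquad\tau_{n-j}:=H-\tau_j,
\]
and take the least even $n\ge2$ for which $\tau_1\le h^4$. Then $\tau_0\ge h^4/4$ and $n\lesssim KL$. The lengths of consecutive intervals $(\tau_{j-1},\tau_j)$ have ratio in $[\frac12,2]$, and
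\begin{equation}\label{grid}
\ell_j:=\tau_{j+1}-\tau_{j-1}\le\frac3K\min(\tau,H-\tau)\qquad\text{for }\tau\in[\tau_{j-1},\tau_{j+1}].
\end{equation}
For a window $J=(t_0,t_0+H)$, let $\Theta_j$ be the mean of $\theta^*$ over $(\tau_{j-1},\tau_j)$. For $1\le j\le n-1$, let $w_j$ and $\mm_j$ be the quantities of Lemma \ref{lem:band} for the triple $(\tau_{j-1},\tau_j,\tau_{j+1})$. Then
\begin{equation}\label{decomp}
u=b(\Theta_n)-(b(\Theta_n)-u)_++\sum_{j=1}^{n-1}w_j+(u-b(\Theta_1))_+,
\end{equation}
and the first term does not depend on $t$. We apply $\delta_h$, take the norm in $L^1((t_0,t_0+H-h)\times\R^d)$, and integrate over $t_0\in\R$. On the left this gives $(H-h)\omega(h)\ge\frac H2\omega(h)$.

\step{2}{The bands} We use Lemma \ref{lem:band} with $\eps=h^6$ and treat its three terms in turn. The monotonicity of $D$ gives $\sum_j|D_{\tau_{j+1}}-D_{\tau_{j-1}}|\le2|\delta_Hu(t_0,\cdot)|$. With Lemma \ref{lem:rearr} we obtain
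\[
\sum_j\int_\R\mm_j\dd t_0\le2\omega(H)+7nH.
\]
By \eqref{grid}, for each $x$,
\begin{align*}
\sum_j\ell_j\big(u^*(\tau_{j-1})-u^*(\tau_{j+1})\big)&\le\frac6K\int_0^H\min(\tau,H-\tau)\,(-\mathrm du^*(\tau))\\
&=\frac6K\int_J\big|u-u^*(\tfrac H2)\big|\dd t\le\frac6K\int_J|u(t)-u(t_0)|\dd t,
\end{align*}
because the median minimizes the mean deviation. The integral of the right-hand side over $x$ and $t_0$ is at most $\frac6KH\bar\omega(H)$. The third terms add up to at most $4nh^2H^2$. In total, the functions $w_j$ contribute at most
\[
CH\Big(\frac{\sqrt L}K\,\bar\omega(H)+nh\sqrt L\Big).
\]

\step{3}{The extreme values} For each $x$, the functions $(b(\Theta_n)-u)_+$ and $(u-b(\Theta_1))_+$ vanish on $J$ outside sets of measure at most $\tau_1\le h^4$. The first one is bounded by $u^*(\frac H2)\le\frac2H\int_Ju\dd t$. Hence it contributes at most $4h^4\lesssim Hh^2$.

For the second one, let $\bar u(t):=h^{-2}\int_t^{t+h^2}u\dd t'$. On $J$ we have $\bar u\le h^{-2}\int_{t_0}^{t_0+2H}u\dd t$, so
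\[
\int_J(u-b(\Theta_1))_+\dd t\le\int_J|u-\bar u|\dd t+h^2\int_{t_0}^{t_0+2H}u\dd t.
\]
It thus contributes at most $CH(\bar\omega(h^2)+h^2)$. Together with Step 2, this proves \eqref{rec}.

\step{4}{Conclusion} Since $u$ is Lipschitz with compact support, $\mathcal N:=\sup_{h>0}h^{-s}\omega(h)$ is finite. We may assume $C_1\ge1$, and we choose $K:=(4C_1\sqrt L)^{1/(1-s)}$. There is $h_0=h_0(d,\nu,s)\in(0,\frac14]$ such that for $h\le h_0$
\[
2\le K\le h^{-1},\qquad C_1KL^{3/2}h^{1-s}\le1,\qquad C_1h^s\le\tfrac14.
\]
For these $h$, \eqref{rec} gives $h^{-s}\omega(h)\le\frac14\mathcal N+1+\frac14\mathcal N$. For $h>h_0$ we have $h^{-s}\omega(h)\le2h_0^{-s}$. Therefore $\mathcal N\le2h_0^{-s}$.
\end{proof}

\section{Application to Filtration Equations}\label{sec:appl}

We now derive the main results from Proposition \ref{prop:main}. Constants may depend on the exponents, on $T$ and on the domains, except in \eqref{layer}, \eqref{split} and the proof of \eqref{weak}, where they depend only on $d$ and $s$.

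\begin{proof}[Proof of Theorem \ref{thm:time}]
Let $0\le\gamma\in C_c^\infty((\frac12,2))$ satisfy $\sum_{k\in2^\Z}\gamma(z/k)=1$ for $z>0$, and set $\Gamma_k(z):=\int_0^z\gamma(z'/k)\dd z'$.

\step{1}{Dyadic layers} We claim that for all $k\in2^\Z$ and $s\in(0,1)$
\begin{equation}\label{layer}
\|\delta_h\Gamma_k(\pm u)\|_{L^1((0,T-h)\times\R^d)}\lesssim\Lambda T^{1-s}h^s.
\end{equation}
By symmetry we consider the sign $+$. By Appendix \ref{app:mild} and Fatou's lemma we may assume that $\phi$ is smooth with $\phi'>0$, and that $u$ is smooth and tends to zero as $|x|\to\infty$, uniformly in $t$. Define
\[
v:=\Gamma_k(u),\qquad\vartheta:=\int_0^u\gamma(z/k)\phi'(z)\dd z.
\]
These functions have compact support in $[0,T]\times\R^d$, and
\[
\partial_tv-\Delta\vartheta=\gamma(u/k)S-k^{-1}\gamma'(u/k)\phi'(u)|\nabla u|^2.
\]
Testing \eqref{FE} with $\int_0^{u/k}|\gamma'(z)|\dd z$ shows that the last term is bounded in $L^1_{t,x}$ by $C\Lambda$. Moreover, $0\le v\le2k$ and $|\{v>0\}|\le2T\Lambda/k$.

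Extend $u$ to all times by interpolating linearly to zero on $[-\eps,0]$ and $[T,T+\eps]$, and keep the above definitions of $v$ and $\vartheta$. Since $\phi'>0$, the pair $(v,\vartheta)$ is admissible for $\A=\Delta$. On each of the two added intervals $v$ is monotone in $t$. They therefore add at most $2\Lambda+O(\eps)$ to the norm of the source, and $O(\eps)$ to the measure of $\{v>0\}$. Proposition \ref{prop:main} gives \eqref{layer} as $\eps\to0$.

For dyadic $k_0\le k_1$, let $u':=\sum_{k_0\le k\le k_1}(\Gamma_k(u)-\Gamma_k(-u))$. Then
\begin{equation}\label{split}
\|\delta_hu'\|_{L^1((0,T-h)\times\R^d)}\lesssim\log\Big(\frac{2k_1}{k_0}\Big)\Lambda T^{1-s}h^s,\qquad|u-u'|\le k_0+|u|1_{\{|u|>k_1\}}.
\end{equation}
Since $s<1$ is arbitrary, logarithmic factors in $h$ can be absorbed below.

\step{2}{Conclusion} (1) Given $\lambda>0$, choose $k_0\in(\frac\lambda8,\frac\lambda4]$ and $k_1\in[\frac{\lambda T}h,\frac{2\lambda T}h)$. At a point where $|\delta_hu|>\lambda$, either $|\delta_hu'|>\frac\lambda2$, or $|u|>k_1$ at one of the two times involved. By Chebyshev's inequality and $\|u\|_{L^1_{t,x}}\le T\Lambda$,
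\[
\lambda\,|\{|\delta_hu|>\lambda\}|\lesssim\log(2T/h)\,\Lambda T^{1-s}h^s+\Lambda h.
\]
This gives \eqref{weak}.

(2) For $h\le1$, choose $k_0$ comparable to $h$ and $k_1$ comparable to $h^{-1/(p-1)}$. Then $\|u-u'\|_{L^1((0,T)\times\calo)}\lesssim h(1+\|u\|_{L^p((0,T)\times\calo)}^p)$, and the claim follows from \eqref{split}.

(3) Since $\frac1q=\kappa_t+\frac{1-\kappa_t}p$, interpolation gives $\|\delta_hu\|_{L^q}\lesssim\|\delta_hu\|_{L^{1,\infty}}^{\kappa_t}\|u\|_{L^p}^{1-\kappa_t}$. It remains to apply \eqref{weak}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:unforced}]
The solution is bounded, so $|\phi(u)|\lesssim|u|$. From $\partial_t|u|\le\Delta|\phi(u)|$ and Gronwall's lemma we obtain $\sup_{t\le T}\int|u(t)|e^{|x|}\dd x<\infty$. For small $h$, we use this bound outside the ball of radius $\log(1/h)$. Inside the ball we use \eqref{split}, with $k_0$ comparable to $h$ and a fixed $k_1\ge\|u\|_{L^\infty}$. This yields $\|\delta_hu\|_{L^1((0,T-h)\times\R^d)}\lesssim h^s$ for all $s<1$. By $L^1$-contraction, $t\mapsto\|\delta_hu(t)\|_{L^1}$ is nonincreasing. Hence $\|\delta_hu(t)\|_{L^1}\lesssim t_0^{-1}h^s$ for $t\in[t_0,T-h]$.
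\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:space}]
Let $\theta:=\phi(u)$. Let $B$ be a ball containing $\overline\calo$, and let $\chi\in C_c^\infty(B)$ be equal to one near $\overline\calo$. Norms of $u$ and $\theta$ are taken over $B$ in space.

(1) By Theorem \ref{thm:time}\,(2) we have $\|\delta_hu\|_{L^1}\lesssim h^s$ for all $s<1$. For $k\ge1$, we treat separately the set where $|u|\le k$ at both times and its complement, which has measure $O(k^{-1})$. H\"older's inequality gives
\[
\|\delta_h\theta\|_{L^1}\lesssim k^Nh^{s\alpha}+k^{-(1-\frac1p)}.
\]
Taking for $k$ a small negative power of $h$, we find $\beta>0$ such that $\|\delta_h\theta\|_{L^1}\lesssim h^\beta$.

For $h<\frac T2$, let $\theta_h(t)$ be the mean of $\theta$ over $(t,t+h)$ if $t<\frac T2$, and over $(t-h,t)$ otherwise. By the equation,
\[
\|\Delta\theta_h\|_{L^1}\lesssim h^{-1}\|\delta_hu\|_{L^1}+\|S\|_{L^1}\lesssim h^{s-1},\qquad\|\theta-\theta_h\|_{L^1}\lesssim h^\beta.
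\]
For $\sigma<2$ we have the interior estimate $\|\chi f\|_{W^{\sigma,1}}\lesssim\|\Delta f\|_{L^1(B)}+\|f\|_{L^1(B)}$. It implies $\|\delta_y^2(\chi\theta)\|_{L^1_{t,x}}\lesssim|y|^\sigma h^{s-1}+h^\beta$. We choose $h=|y|^{2/\beta}$, and $s$ close to one. Then for small $|y|$
\begin{equation}\label{second}
\|\delta_y^2(\chi\theta)\|_{L^1_{t,x}}\lesssim|y|^\sigma\qquad\text{for all }\sigma<2,
\end{equation}
which proves the claim.

(2) Now $\|\delta_h\theta\|_{L^1}\lesssim h^s$ for all $s<1$. Together with \eqref{second}, this gives for every $\lambda\in[0,1]$
\[
\|\delta_h\delta_y^2(\chi\theta)\|_{L^1_{t,x}}\lesssim\min(h^s,|y|^{2s})\le h^{s(1-\lambda)}|y|^{2s\lambda}.
\]
It remains to choose $s$ and $\lambda$ with $\sigma_t<s(1-\lambda)$ and $\sigma_x<2s\lambda$.

(3) The inverse $\phi^{-1}:\R\to\R$ is increasing and H\"older continuous with exponent $\frac1m$. We first show that for $f\in C^2(\R)$ supported in an interval of fixed length, and for $y\in(0,1)$,
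\begin{equation}\label{oneD}
\int_\R\big|\phi^{-1}(f(x+y))-\phi^{-1}(f(x))\big|\dd x\lesssim y^{\frac2m}\|f''\|_{L^1}^{\frac1m}.
\end{equation}
If $[x,x+y]$ contains a zero of $f'$, then $|f(x+y)-f(x)|\le y\int_x^{x+y}|f''|$. By H\"older's inequality, the contribution of these $x$ satisfies \eqref{oneD}. Otherwise $[x,x+y]$ lies in a component $I$ of $\{f'\ne0\}$ with $|I|\ge y$. On $I$ the function $f$ is monotone, with oscillation at most $|I|\int_I|f''|$. Since $m\ge2$, the contribution of $I$ is at most a constant times
\[
y\Big(|I|\int_I|f''|\Big)^{\frac1m}\le y^{\frac2m}|I|^{1-\frac1m}\Big(\int_I|f''|\Big)^{\frac1m}.
\]
Summing over $I$ with H\"older's inequality proves \eqref{oneD}.

Now fix a small $y\in\R^d$, and let $f$ be the spatial convolution of $\chi\theta$ with an even mollifier at scale $|y|$. By \eqref{second},
\[
\|\chi\theta-f\|_{L^1_{t,x}}\lesssim|y|^\sigma,\qquad\|D^2f\|_{L^1_{t,x}}\lesssim|y|^{\sigma-2}.
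\]
We apply \eqref{oneD} on the lines parallel to $y$, and use H\"older's inequality in the remaining variables. It follows that the increment of $\phi^{-1}(\chi\theta)$ in direction $y$ is $O(|y|^{\sigma/m})$ in $L^1_{t,x}$. Since $\phi^{-1}(\chi\theta)=u$ near $\overline\calo$ and $\sigma<2$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
We have $\theta\,\partial_tu=\partial_tF(x,\theta)$, where $F(x,k):=\int_0^kk'\,\partial_{k'}b(x,k')\dd k'$ takes values in $[0,2]$. Testing the equation with $\theta$ times the square of a cut-off function therefore gives
\[
\int_0^T\int_{B_{3/2}}|\nabla\theta|^2\dd x\dd t\lesssim1+\|S\|_{L^1}.
\]
Let $f$ be the $\A$-harmonic function in $B_{3/2}\setminus\overline B_1$ that is extended continuously by $1$ on $B_1$ and by $0$ outside $B_{3/2}$. Set $\chi:=\eta(f)$, where $\eta:[0,1]\to[0,1]$ is smooth, vanishes near $0$ and equals one near $1$. Then $\chi\in C_c^\infty(B_{3/2})$, $\chi=1$ on $B_1$, and $\A\chi=\eta''(f)\,a\nabla f\cdot\nabla f$. In particular $\|\nabla\chi\|_{L^2}+\|\A\chi\|_{L^1}\le C(d,\nu)$.

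Extend $\theta$ to all times by interpolating linearly to $-1$ on $[-\eps,0]$ and $[T,T+\eps]$. The pair
\[
v:=\chi\big(b(x,\theta)-b(x,-1)\big),\qquad\vartheta:=\chi(\theta+1)
\]
is admissible, with $v\le2$ and $|\{v>0\}|\le(T+2\eps)|B_2|$. On $(0,T)$ its source is
\[
\chi S-2a\nabla\chi\cdot\nabla\theta-(\theta+1)\A\chi,
\]
whose $L^1$ norm is at most $C(1+\|S\|_{L^1})$. The two added intervals contribute at most $4|B_2|+O(\eps)$. Since $\delta_hv=\delta_hu$ on $(0,T-h)\times B_1$, Proposition \ref{prop:main} gives the claim as $\eps\to0$.
\end{proof}

\appendix

\section{Mild Solutions}\label{app:mild}

We recall the standard facts used above; see \cite{BrC,BC81b,V}. Let $\phi$ be continuous and nondecreasing with $\phi(0)=0$. For data $u_0$ and $S$ in $L^1\cap L^\infty$, problem \eqref{FE} has a unique distributional solution in $L^1\cap L^\infty$. Two such solutions satisfy
\[
\sup_{t\in[0,T]}\|u(t)-\tilde u(t)\|_{L^1}\le\|u_0-\tilde u_0\|_{L^1}+\|S-\tilde S\|_{L^1_{t,x}}.
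\]
The solution map thus extends continuously to $L^1$ data. The extension defines the \emph{mild solution}, which satisfies $\sup_t\|u(t)\|_{L^1}\le\Lambda$.

If $\phi$ is smooth with $\phi'>0$ and the data are smooth with compact support, then the solution is smooth and tends to zero as $|x|\to\infty$, uniformly in $t\in[0,T]$. Solutions depend continuously on $\phi$ in $L^1_{loc}$, with respect to locally uniform convergence of $\phi$. Consequently, every mild solution is the limit in $L^1_{loc}([0,T]\times\R^d)$ of smooth solutions of this kind, whose data have norm at most $\Lambda$.

\section{A Cut-off Lemma}\label{app:cutoff}

For $0\le\psi\in\X$, the integral $\int|\nabla\psi|^2/\psi$ is not controlled by $\|\A\psi\|$, since each dyadic level of $\psi$ may contribute an amount comparable to $\|\A\psi\|$. The next lemma shows that, once a set of small measure is discarded, only a logarithm is lost.

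\begin{lem}\label{lem:cutoff}
Let $0\le\psi\in\X$, $\Omega:=\{\psi>0\}$ and $\eps\in(0,\frac12]$. There is a Lipschitz function $\zeta:\R^d\to[0,1]$ with compact support in $\Omega$ such that $|\Omega\setminus\{\zeta=1\}|\le\eps|\Omega|$ and
\[
\int_\Omega\Big(\psi|\nabla\zeta|^2+\zeta^2\frac{|\nabla\psi|^2}\psi\Big)\dd x\lesssim\log(1/\eps)\,\|\A\psi\|.
\]
\end{lem}

\begin{proof}
We may assume $\psi\not\equiv0$ and, after multiplying $\psi$ by a constant, $\|\A\psi\|=|\Omega|$. Define
\[
\M(x):=\max\Big(1,\ \sup_{\rho>0}\frac{|\A\psi|(B_\rho(x))}{|B_\rho|}\Big).
\]
This function is lower semicontinuous, and $|\{\M>\lambda\}|\lesssim|\Omega|/\lambda$ for $\lambda\ge1$ by the Hardy--Littlewood inequality.

\step{1}{A two-point estimate} We claim that for all $x,y$
\begin{equation}\label{twopoint}
\psi(x)\lesssim\psi(y)+|x-y|^2\big(\M(x)+\M(y)\big).
\end{equation}
Let $\rho:=|x-y|$, and let $f\ge0$ be the $\A$-harmonic function in $B_{2\rho}(x)$ with boundary values $\psi$. By \cite{LSW}, the Green function of $\A$ in this ball is bounded at $(z,z')$ by $C\int_{|z-z'|}^{8\rho}\lambda^{1-d}\dd\lambda$. Since $\psi-f$ is continuous, it follows for every $z\in B_{2\rho}(x)$ that
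\[
|\psi(z)-f(z)|\lesssim\int_0^{8\rho}\lambda^{1-d}|\A\psi|(B_\lambda(z))\dd\lambda\lesssim\rho^2\M(z).
\]
Harnack's inequality \cite{Mos} gives $f(x)\lesssim f(y)$, and \eqref{twopoint} follows.

\step{2}{A comparison function} Let $A:=C_2/\eps$, where $C_2=C_2(d,\nu)\ge2$ is so large that the closed set $G:=\{\M\le A\}$ satisfies $|\R^d\setminus G|\le\frac\eps2|\Omega|$. Choose $\eta>0$ with $|\{0<\psi<\eta\}|\le\frac\eps2|\Omega|$, and define
\[
g(x):=\min_{y\in G}\ \M(y)\big(\psi(y)+\eta+\M(y)|x-y|^2\big).
\]
The minimum is attained, $g\ge\eta$, and $g$ is locally Lipschitz. Fix $x$ with $\M(x)<\infty$, let $y$ be a minimizer, and write $g(x)=\M(y)\,q$. By \eqref{twopoint},
\begin{equation}\label{psiq}
\psi(x)+\eta\lesssim q\,\max\Big(1,\frac{\M(x)}{\M(y)}\Big).
\end{equation}
We claim that $\M(y)\lesssim\M(x)$. This is clear unless $\M(x)<\M(y)$. In that case $x\in G$ is a competitor in the minimum, and \eqref{psiq} gives
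\[
\M(y)\,q\le\M(x)(\psi(x)+\eta)\lesssim\M(x)\,q.
\]

If $g$ is differentiable at $x$, then $\nabla g(x)=2\M(y)^2(x-y)$, so that $|\nabla\log g(x)|^2\le4\M(y)/q$. By \eqref{psiq} and the claim, the product of $\psi(x)$ and $\M(y)/q$ is at most $C\M(x)$. Also $\M(y)/q=\M(y)^2/g(x)\le A^2/g(x)$. Hence
\begin{equation}\label{gradg}
\psi\,|\nabla\log g|^2\lesssim\min\big(\M,\ A^2\psi/g\big)\qquad\text{almost everywhere}.
\end{equation}
On $G\cap\{\psi\ge\eta\}$ we have $g\le2A\psi$, and $\psi\lesssim Ag$ by \eqref{psiq}. After enlarging $C_2$, we thus have
\begin{equation}\label{comp}
A^{-2}\le\psi/g\le A^2\qquad\text{on }G\cap\{\psi\ge\eta\}.
\end{equation}

\step{3}{Conclusion} Let $N:=\log A$, let $z:=\log(\psi/g)$ on $\Omega$, and set $Z:=\{x\in\Omega:|z|<3N\}$. By \eqref{gradg} and the bound on the level sets of $\M$,
\begin{equation}\label{intg}
\int_Z\psi|\nabla\log g|^2\dd x\lesssim\int_\Omega\min(\M,A^5)\dd x\lesssim N|\Omega|.
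\end{equation}
The function $\min((z+3N)_+,6N)$, extended by zero, is Lipschitz and supported in the compact set $\{\psi\ge A^{-3}\eta\}$. Testing $\A\psi$ with it yields
\[
\int_Za\nabla\psi\cdot\Big(\frac{\nabla\psi}\psi-\nabla\log g\Big)\dd x\le6N\|\A\psi\|=6N|\Omega|.
\]
By Young's inequality and \eqref{intg}, we obtain $\int_Z|\nabla\psi|^2/\psi\dd x\lesssim N|\Omega|$.

Finally, set $\zeta:=\min(1,(3-|z|/N)_+)$ on $\Omega$, and $\zeta:=0$ elsewhere. By \eqref{comp}, $\zeta=1$ on $G\cap\{\psi\ge\eta\}$, which is all of $\Omega$ except for a set of measure at most $\eps|\Omega|$. Outside $Z$ both $\zeta$ and $\nabla\zeta$ vanish almost everywhere, and on $Z$
\[
\psi|\nabla\zeta|^2\lesssim\frac{|\nabla\psi|^2}\psi+\psi|\nabla\log g|^2.
\]
Since $N\lesssim\log(1/\eps)$, the proof is complete.
\end{proof}

\end{document}
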